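\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CQ}{\mathit{CQ}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}

\title[Degree of the Kronecker Covariance MLE]{The Maximum Likelihood Degree of the\\ Kronecker Covariance Model}
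\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the matrix normal model the covariance matrix of a random matrix is a Kronecker product, and its maximum likelihood estimator is an algebraic function of the data. The sample sizes at which this estimator exists uniquely are known. The number of complex solutions of the likelihood equations, called the maximum likelihood degree, has been known only in special families where it equals one and in small cases treated by computer. We give a formula for this degree for all matrix dimensions and sample sizes at which the estimator is almost surely unique. For $p\times q$ matrices the degree becomes constant exactly at sample size $p+q-1$, and it is then an inner product of characteristic numbers of quadrics. We also list all cases in which the estimator is a rational function of the data. Our proof identifies the rank drops that govern uniqueness of the estimator with the residues of the score on a space of complete quadrics.
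\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kronecker covariances and their likelihood equations}

Observations indexed by two factors, such as location and time, form matrices $Y_1,\dots,Y_n\in\mathbb R^{p\times q}$. The centered matrix normal model takes their vectorizations to be independent with distribution $\mathcal N(0,\Sigma_2\otimes\Sigma_1)$, where $\Sigma_1$ and $\Sigma_2$ are positive definite of sizes $p$ and $q$. We use the parameters $A=\Sigma_1^{-1}$ and $C=\Sigma_2$. Up to a constant, twice the log-likelihood is
\begin{equation}\label{eq:loglik}
\ell_Y(A,C)=nq\log\det A-np\log\det C-\sum_{i=1}^n\tr\bigl(AY_iC^{-1}Y_i^T\bigr).
\end{equation}
Multiplying $A$ and $C$ by the same scalar changes neither the distribution nor $\ell_Y$. The likelihood equations are
\begin{equation}\label{eq:score}
\sum_{i=1}^nY_iC^{-1}Y_i^T=nq\,A^{-1},\qquad \sum_{i=1}^nY_i^TAY_i=np\,C .
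\end{equation}
By geodesic concavity, every positive definite solution is a maximum likelihood estimate (MLE) \cite{Wiesel}.

\subsection{Relevance of the algebraic degree}

The equations \eqref{eq:score} are usually solved by updating $A$ and $C$ in turn \cite{Dutilleul}. Much is known about this iteration and about the accuracy of its limit \cite{FORW,HeCheng}. For certain dimensions, however, the MLE is a rational function of the data and no iteration is needed. One would like to know all of these cases.

In the other cases, the standard measure of algebraic complexity is the number of complex solutions of the likelihood equations \cite{CHKS}. It bounds the degree of the field extension in which the MLE lies, and it tells a numerical solver when all solutions have been found. For the matrix normal model this number depends on the sample size. The model is most useful when $n$ is far smaller than $pq$, and the sample covariance matrix is then far from generic.

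\subsection{Maximum likelihood degrees and known results}

Put $\Delta=p^2+q^2-npq$. We call a triple $(p,q,n)$ of positive integers \emph{regular} if $\Delta\le1$, except that the triples $(p,p,2)$ with $p\ge2$ are not regular. Drton, Kuriki and Hoff \cite{DKH} characterized unique existence of the MLE by rank conditions, and they evaluated these conditions when $p$ and $q$ differ by a factor of at most two. Following the invariant-theoretic approach of \cite{AKRS}, Derksen and Makam \cite[Theorem 1.2]{DM} proved that the MLE exists uniquely almost surely if and only if the triple is regular.

Let $R=(\CC^{p\times q})^n$ be the space of complex data. A statement holds for \emph{generic} data if it holds outside a proper algebraic subset of $R$. Let $X^\circ$ be the variety of pairs $(A,C)$ of invertible complex symmetric matrices, up to a common scalar.

\begin{definition}
For a regular triple, the \emph{maximum likelihood degree} $\mld(p,q,n)$ is the number of solutions of \eqref{eq:score} in $X^\circ$ for generic $Y\in R$.
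\end{definition}

This number is finite by Lemma~\ref{lem:nondeg}. Transposing the data shows that it is symmetric in $p$ and $q$.

\begin{example}
Take $n=4$ matrices with $q=2$ columns. The triple is regular for $p\le7$. By Corollary~\ref{cor:two} below, the degrees for $p=2,\dots,7$ are $3,7,9,7,3,1$. Thus the largest of these models has the simplest estimator.
\end{example}

If $q=1$, we may take $C=1$. The only solution is then given by the sample covariance matrix, so the degree is one. Drton, Grosdos and McCormack \cite{DGM} began the study of $\mld(p,q,n)$ for $p,q\ge2$. They proved the following result, whose first part rests on a closed form for the MLE found in \cite{DKH}.

\begin{proposition}[\cite{DGM}]\label{prop:known}
We have $\mld(q+1,q,2)=1$ for all $q$, and $\mld(nq-1,q,n)=1$ for $n\ge q\ge 2$.
\end{proposition}

As a partial converse, they constructed data sets with more than one critical point when $n$ is large. They also computed degrees for $q=2$ and small $p$ by Gr\"obner bases. We are not aware of an earlier general formula, even for large $n$, or of a classification of the rational cases.

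\subsection{New contributions}

We begin with large samples, where the answer is simplest. Take a generic projective $a$-plane in the projective space of symmetric $m\times m$ matrices, and let $\varphi_m(a)$ be the degree of its image under matrix inversion. Set $\varphi_m(a)=0$ for $a\ge\binom{m+1}2$. These are classical characteristic numbers of quadrics. They are also the maximum likelihood degrees of generic linear concentration models \cite{SU}, and formulas for them are given in \cite{MMW,MMMSV}. For example,
\[
\varphi_2=(1,1,1),\qquad \varphi_3=(1,2,4,4,2,1),\qquad \varphi_4=(1,3,9,17,21,21,17,9,3,1),
\]
and $\varphi_m(a)=(m-1)^a$ for $a\le2$. Define
\[
M(p,q)=\sum_{a\ge0}\varphi_p(a)\varphi_q(a).
\]

\begin{theorem}\label{thm:large}
Let $(p,q,n)$ be regular with $p,q\ge2$. Then
\[
\mld(p,q,n)=
\begin{cases}
M(p,q)&\text{if } n\ge p+q-1,\\[1mm]
M(p,q)-\binom{n}{p-1}&\text{if } n=p+q-2,\\[1mm]
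M(p,q)-(3p-5)\binom{n}{p-1}-(3q-5)\binom{n}{q-1}&\text{if } n=p+q-3.
\end{cases}
\]
The degree is nondecreasing in $n$. It therefore equals $M(p,q)$ if and only if $n\ge p+q-1$.
\end{theorem}

Table~\ref{table} lists some values. For matrices with two columns we obtain a short answer at every sample size.

\begin{corollary}\label{cor:two}
Let $(p,2,n)$ be regular, and put $k=\min\{p,2n-p\}$. Then $\mld(p,2,n)=k^2-k+1$ if $n\ne p$, and $\mld(p,2,n)=(p-1)^2$ if $n=p$.
\end{corollary}

\begin{table}[t]
\caption{Maximum likelihood degrees given by Theorem~\ref{thm:large}.}\label{table}
\begin{tabular}{l|rrrrrrrr}
\hline
$(p,q)$&$(3,2)$&$(4,2)$&$(3,3)$&$(4,3)$&$(5,3)$&$(4,4)$&$(5,4)$&$(5,5)$\\
\hline
$n=p+q-3$&1&3&18&122&468&1502&11103&171680\\
$n=p+q-2$&4&9&36&164&543&1622&11358&172310\\
$n\ge p+q-1$&7&13&42&174&558&1642&11393&172380\\
\hline
\end{tabular}
\end{table}

The general formula needs some notation. Call $1,\dots,p$ \emph{row indices} and $p+1,\dots,p+q$ \emph{column indices}. These are the two \emph{types} of index. An ordered partition $(I_1,\dots,I_s)$ of $\{1,\dots,p+q\}$ is \emph{admissible} if every block consists of one index, or of two indices of the same type. Write $i\preceq j$ if the block of $i$ does not come after the block of $j$. Let $z_1,\dots,z_{p+q}$ be variables. For a block $I=\{i,j\}$, where $i=j$ is allowed, put
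\[
\gamma(I)=\begin{cases}1+z_i+z_j&\text{for a row block},\\ z_i+z_j&\text{for a column block}.\end{cases}
\]

\begin{theorem}\label{thm:main}
Consider the following sum over all admissible ordered partitions, in which $r$ ranges over row indices and $c$ over column indices:
\[
\Phi(z)=\sum_{(I_1,\dots,I_s)}\ \prod_{k=1}^{s-1}\frac1{\gamma(I_{k+1})-\gamma(I_k)}
\prod_{\substack{i\preceq j,\ i\neq j\\ \text{same type}}}\frac{1+z_i-z_j}{z_j-z_i}\ 
\prod_{r\preceq c}(z_c-z_r)^n\prod_{c\preceq r}(1+z_r-z_c)^n .
\]
Then $\Phi$ is a polynomial, and $\mld(p,q,n)=\Phi(0)$ for every regular triple.
\end{theorem}

To evaluate $\Phi(0)$, one may substitute $z_i=2^i\epsilon$ and add the constant terms of the resulting Laurent series in $\epsilon$. Our last theorem completes Proposition~\ref{prop:known}.

\begin{theorem}\label{thm:rational}
For a regular triple the following are equivalent.
\begin{enumerate}
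\item[(i)] The MLE agrees almost surely with a rational function of the data.
\item[(ii)] $\mld(p,q,n)=1$.
\item[(iii)] In some order, $p$ and $q$ are consecutive terms of an integer sequence with
\[
b_0=1,\qquad 1\le b_1\le n,\qquad b_{i+1}=nb_i-b_{i-1}.
\]
\end{enumerate}
\end{theorem}

For instance, with $n=3$ and $p>q\ge2$ the rational cases are the Fibonacci pairs $(5,2)$, $(8,3)$, $(13,5)$, $(21,8)$, and so on.

Our starting point is the key idea of \cite{DKH}. Its authors split a degenerating sequence of parameters into separate scales, and they show that each scale changes the likelihood at a rate given by a rank drop of the data. Over the complex numbers there is no maximization, but the same rates reappear as the residues of $d\ell_Y$ along a boundary. The condition that makes the real likelihood coercive then keeps all complex critical points away from this boundary, so that they can be counted by intersection theory. Invariance of the model reduces the count to a sum over fixed points.

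Several tools come from other work. Logarithmic forms were applied to maximum likelihood degrees in \cite{CHKS,Huh}, and complete quadrics and torus actions in \cite{MMW,MMMSV}. Scaling a logarithmic form to zero and studying the isotropic limit is a standard device in the theory of characteristic cycles \cite{Ginsburg}. The new step is a compactification on which the map from the data to the data multiplied by the precision matrix extends as a vector bundle. It lets us treat all sample sizes at once.

Section~\ref{sec:prelim} collects background. Section~\ref{sec:residues} relates rank drops to residues and expresses the degree as an integral. We evaluate the integral in general in Section~\ref{sec:general} and for large samples in Section~\ref{sec:large}. Rational estimators are classified in Section~\ref{sec:rational}, and Section~\ref{sec:conclusion} concludes. Some short proofs are deferred to the appendix.

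\section{Preliminaries}\label{sec:prelim}

Put $N=npq$, and equip $R$ with the bilinear form $\langle Y,Z\rangle=\sum_i\tr(Y_i^TZ_i)$. A point of $X^\circ$ defines a self-adjoint operator $K$ on $R$ by $(KY)_i=AY_iC^{-1}$. On $X^\circ$ we have
\begin{equation}\label{eq:dl}
d\ell_Y=n\theta-\langle Y,(dK)Y\rangle,\qquad \theta=q\,d\log\det A-p\,d\log\det C .
\end{equation}

\subsection{Rank drops and stability}

A pair of subspaces $V\subset\CC^q$, $W\subset\CC^p$ is \emph{invariant} for $Y$ if $Y_iV\subset W$ for all $i$. Its \emph{excess} is
\[
\exc(V,W)=q\dim W-p\dim V .
\]
The data are \emph{stable} if every invariant pair other than $(0,0)$ and $(\CC^q,\CC^p)$ has positive excess. This is the rank condition of \cite[Section 3]{DKH}, read over $\CC$. The second assertion of the next lemma is known \cite{DM}. Both lemmas of this subsection are proved in the appendix.

\begin{lemma}\label{lem:stable}
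If generic data have an invariant pair with $\dim V=l$ and $\dim W=k$, then
\begin{equation}\label{eq:count}
nl(p-k)\le l(q-l)+k(p-k).
\end{equation}
For a regular triple, generic data are stable.
\end{lemma}

\begin{lemma}\label{lem:nondeg}
For a regular triple and generic data, every critical point of $\ell_Y$ on $X^\circ$ has an invertible Hessian.
\end{lemma}

We call such critical points \emph{nondegenerate}. They persist under small changes of the data. Hence no data set has more than $\mld(p,q,n)$ nondegenerate critical points.

\subsection{Profile likelihood and castling}

The following reduction is a castling transform. Such transforms were applied to normal models in \cite{DMW}, and the determinant identity in the proof appears in \cite[Section 3]{DGM}.

\begin{lemma}\label{lem:castle}
Let $(p,q,n)$ be regular with $q\ge2$, and put $p'=nq-p$. Then $p'\ge1$, the triple $(p',q,n)$ is regular, and $\mld(p',q,n)=\mld(p,q,n)$.
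\end{lemma}

\begin{proof}
We have $pp'=q^2-\Delta>0$. Both triples have the same $\Delta$, and for $n=2$ we have $p'=q$ only if $p=q$. So the new triple is regular.

View $Y$ as a $p\times nq$ matrix and put $B=C^{-1}$. The first equation in \eqref{eq:score} determines $A$. The solutions therefore correspond, up to scale, to the critical points of
\[
g_Y(B)=q\log\det\bigl(Y(I_n\otimes B)Y^T\bigr)-p\log\det B
\]
on the set where both determinants are nonzero. Let the rows of $Y'$ be a basis of $\ker Y$. Jacobi's identity for complementary minors gives
\[
\det(YSY^T)=\text{const}\cdot\det S\cdot\det(Y'S^{-1}Y'^T)
\]
for invertible $S$, with a nonzero constant. Taking $S=I_n\otimes B$ shows that $g_Y(B)-g_{Y'}(B^{-1})$ is constant. The number of critical points depends only on the row space of $Y$, and passing to the kernel is an isomorphism of Grassmannians. Thus generic data correspond to generic data.
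\end{proof}

\subsection{Complete quadrics}\label{sec:cq}

We recall some standard facts; see \cite{DP,MMW}. The variety $\CQ_m$ of complete quadrics is a smooth projective $\mathrm{GL}_m$-equivariant compactification of the nondegenerate quadratic forms on $\CC^m$ up to scale. Its boundary has simple normal crossings. A point is a flag $\CC^m=F_0\supset F_1\supset\dots\supset F_s=0$ together with a nondegenerate form $S_k$, up to scale, on each quotient $F_{k-1}/F_k$.

An ordered partition of the coordinates into $s$ blocks gives an open chart
\begin{equation}\label{eq:chart}
U^T\bigl(S_1\oplus x_1S_2\oplus\dots\oplus x_1\cdots x_{s-1}S_s\bigr)U .
\end{equation}
Here $U$ is block upper triangular with identity diagonal blocks, and each $S_k$ is invertible and symmetric with one chosen entry normalized to $1$. The $x_k$ range over $\CC$, and the boundary is $x_1\cdots x_{s-1}=0$. At a point with forms $S_1,\dots,S_s$, the normal line of the $k$th boundary component through that point is $\operatorname{Hom}(\CC S_k,\CC S_{k+1})$.

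Let $H$ and $H'$ be the hyperplane classes of the form and of its inverse, and let $\Omega_m$ be the bundle of one-forms with logarithmic poles along the boundary. Inversion is an automorphism of $\CQ_m$ that preserves the boundary and exchanges $H$ and $H'$. In particular, $\varphi_m(a)=\varphi_m(d-a)$, where $d=\dim \CQ_m$.

The push-forward of the total Chern class $c(\Omega_m^*)$ to $\PP^d$ is the Chern--Schwartz--MacPherson class of $\{\det\ne0\}$ \cite{Aluffi99}. As inversion is the gradient map of the determinant, this class equals $\sum_i\varphi_m(i)(-H)^i(1+H)^{d-i}$ by \cite[Theorem 2.1]{Aluffi03}. Hence $c(\Omega_m)$ pushes forward to $\sum_i\varphi_m(i)H^i(1-H)^{d-i}$. The coefficient of $x^b$ in $x^a(1-x)^{b-a-1}$ is $1$ if $a=b$ and $0$ otherwise. Therefore
\begin{equation}\label{eq:aluffi}
\int_{\CQ_m}c(\Omega_m)\,\frac{H^a}{(1-H)^{a+1}}=\varphi_m(a),\qquad a\ge0,
\end{equation}
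and the same holds with $H'$ in place of $H$.

\subsection{Torus actions}\label{sec:torus}

We use equivariant Chow groups \cite{EG1} and write $e$ for the equivariant top Chern class. For $G=\CC^*$, let $h$ denote both the character of weight one and its class. We need three facts.
\begin{enumerate}
\item[(a)] Consider an equivariant section of a bundle of rank $d$ on a smooth $G$-variety of dimension $d+1$. The top Chern class is the image of a class in the group $A_1^G$ of the zero scheme. Where the zero scheme has dimension one, this is its fundamental class \cite[Section 14.1]{Fulton}.
\item[(b)] For a $G$-variety of dimension at most one, $A_1^G$ is freely generated by the one-dimensional components.
\item[(c)] If a torus acts on a smooth projective variety $X$, then $\int_X\alpha=\sum_F\int_F\alpha/e(\nu_F)$. The sum runs over the components of the fixed locus, and $\nu_F$ is the normal bundle \cite{EG2}.
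\end{enumerate}

\section{Rank drops as residues}\label{sec:residues}

\subsection{Compactifying the model}

We identify a point of $X^\circ$ with the quadratic form $A\oplus C$ on $\CC^p\oplus\CC^q$, up to scale. Let $X$ be the closure of $X^\circ$ in $\CQ_{p+q}$.

\begin{lemma}\label{lem:X}
The variety $X$ is smooth, and $\partial X=X\setminus X^\circ$ has simple normal crossings. It is covered by charts in which $\partial X=\{x_1\cdots x_{p+q-1}=0\}$ and
\begin{equation}\label{eq:diag}
A=P_1^T\diag(\delta_1,\dots,\delta_p)P_1,\qquad C=P_2^T\diag(\delta_{p+1},\dots,\delta_{p+q})P_2 .
\end{equation}
Here $P_1,P_2$ are regular invertible matrix functions, and the $\delta_i$ are the monomials $1,x_1,x_1x_2,\dots$ in some order.
\end{lemma}

\begin{proof}
Take a chart \eqref{eq:chart} in which each block contains indices of only one type. The factorization is unique, so the form splits as $A\oplus C$ exactly when $U$ has no nonzero entry joining different types. Thus $X$ is a coordinate subspace of this chart. With singleton blocks we obtain \eqref{eq:diag}.

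It remains to see that the translates of these singleton charts under $\mathrm{GL}_p\times\mathrm{GL}_q$ cover $X$. Every point of $X$ is the limit of an arc $(A(\tau),C(\tau))$ over $\CC((\tau))$. By congruences that are invertible over $\CC[[\tau]]$, both matrices can be made diagonal with powers of $\tau$ as entries. Order all $p+q$ entries by their exponents. The diagonal arc then converges in the corresponding singleton chart. The original limit is a translate of this limit by the values of the congruences at $\tau=0$.
\end{proof}

The charts also describe the points of $X$. They are the complete quadrics whose flag and forms split along $\CC^p\oplus\CC^q$. Write $\Omega=\Omega_X^1(\log\partial X)$, and let
\[
E\subset X\times R\times R
\]
be the closure of the set of triples $(\kappa,Y,Z)$ with $\kappa\in X^\circ$ and $Z=KY$.

In a chart \eqref{eq:diag}, put $\widetilde Y_i=P_1Y_iP_2^{-1}$ and $\widetilde Z_i=P_1^{-T}Z_iP_2^T$. This change of coordinates preserves $\langle Y,Z\rangle$. The equation $Z=KY$ becomes
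\begin{equation}\label{eq:graph}
\widetilde Z_{irc}=\frac{\delta_r}{\delta_c}\,\widetilde Y_{irc}\quad\text{if } c\preceq r,\qquad\qquad
\widetilde Y_{irc}=\frac{\delta_c}{\delta_r}\,\widetilde Z_{irc}\quad\text{if } r\preceq c .
\end{equation}
Each displayed ratio is a nonconstant monomial in the $x_k$. It follows that $E$ is a subbundle of rank $N$ of the trivial bundle $X\times(R\oplus R)$. Let $Q$ be the quotient bundle.

Consider the regular one-form
\[
\omega=\langle Y,dZ\rangle-\langle Z,dY\rangle
\]
on $E$. Over $X^\circ$ it equals $\langle Y,(dK)Y\rangle$, because $K$ is self-adjoint. So $\omega$ kills the tangent vectors to the fibers of $E\to X$ over $X^\circ$, and by continuity it does so everywhere. Hence $\omega$ is a section of the pull-back of $\Omega^1_X$. We may also regard it as a section of the pull-back of $\Omega$, with all residues zero.

\subsection{Zeros on the boundary}

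The form $\theta$ is a section of $\Omega$. In view of \eqref{eq:dl}, we study the section
\[
\sigma=t\theta-\omega
\]
of the pull-back of $\Omega$ to $E\times\CC$, where $t$ is the coordinate on $\CC$.

\begin{lemma}\label{lem:residue}
If $Y$ is stable and $t\ne0$, then $\sigma$ does not vanish at any point $(\kappa,Y,Z,t)$ with $\kappa\in\partial X$.
\end{lemma}

\begin{proof}
Choose a chart \eqref{eq:diag} and a coordinate $x_j$ that vanishes at $\kappa$. Let $J$ be the set of indices $i$ for which $x_j$ divides $\delta_i$. It is nonempty and proper. Let $V$ be the preimage under $P_2(\kappa)$ of the coordinate subspace indexed by the column indices in $J$. Define $W$ in the same way from $P_1(\kappa)$ and the row indices in $J$.

By \eqref{eq:graph}, we have $\widetilde Y_{irc}=0$ whenever $r\notin J$ and $c\in J$. Thus $(V,W)$ is invariant for $Y$. By \eqref{eq:diag}, the residue of $\theta$ along $x_j=0$ is
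\[
q\dim W-p\dim V=\exc(V,W),
\]
which is positive by stability. The residue of $\sigma$ is $t\exc(V,W)\neq0$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
For generic $Y$, every zero $(\kappa,Y,Z,0)$ of $\sigma$ has $Z=0$.
\end{lemma}

\begin{proof}
The divisor $\partial X$ stratifies $X$, with $X^\circ$ as the open stratum. Logarithmic vector fields span the tangent spaces of the strata. So at a point where $\omega$ vanishes as a section of $\Omega$, it vanishes on the tangent space of the stratum.

Split the set of these points of $E$ into finitely many smooth locally closed pieces, each lying over a single stratum. The one-form $\omega$ restricts to zero on each piece. Let $\xi$ be the vector field on $X$ that generates the scaling of $A$. It is tangent to the strata. Over $X^\circ$ we have $dK(\xi)=K$, so $\omega(\xi)=\langle Y,Z\rangle$ on all of $E$. Hence $\langle Y,Z\rangle$ vanishes on each piece, and there
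\[
2\langle Z,dY\rangle=d\langle Y,Z\rangle-\omega=0 .
\]
A generic $Y$ is a regular value of the projection of every piece to $R$. At the points over such a $Y$ the differential $dY$ is surjective, which forces $Z=0$.
\end{proof}

\subsection{The degree as an integral}

Let $G=\CC^*$ act on $X$ by scaling $A$. Let it act on $Y$, $Z$ and $t$ with weights $0$, $1$ and $1$. Then $E$ and $Q$ are equivariant bundles, and $\sigma$ is an equivariant section of $\Omega\otimes h$.

\begin{theorem}\label{thm:integral}
For every regular triple,
\begin{equation}\label{eq:integral}
\mld(p,q,n)\,h^{N}=\int_X e(Q)\,e(\Omega\otimes h).
\end{equation}
\end{theorem}

\begin{proof}
Fix generic data $Y$, and let $E_Y\subset X\times R$ be the fiber of $E$ over $Y$. By generic smoothness, $E_Y$ is smooth of dimension $\dim X$. It is the zero scheme of the equivariant section $(\kappa,Z)\mapsto(Y,Z)\bmod E$ of $Q$, so its class is $e(Q)$.

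Let $\pi:E_Y\times\CC\to R\times\CC$ be the projection to $(Z,t)$, which is proper. The equivariant Chow ring of $R\times\CC$ is $\mathbb Z[h]$. In this ring, the right side of \eqref{eq:integral} is the push-forward under $\pi$ of $e(\Omega\otimes h)\cap[E_Y\times\CC]$. We compute the push-forward from the zero scheme $D\subset E_Y\times\CC$ of $\sigma$.

By Lemmas~\ref{lem:stable} and~\ref{lem:residue}, the part of $D$ with $t\ne0$ lies over $X^\circ$. Its slice $t=n$ is the critical scheme of $\ell_Y$, by \eqref{eq:dl}. By Lemma~\ref{lem:nondeg}, this slice consists of $\mld(p,q,n)$ reduced points. Hence $D\cap\{t\ne0\}$ consists of that many reduced $G$-orbits. Each of them maps isomorphically onto a line in $R\times\CC$ with the origin removed. By Lemma~\ref{lem:isotropic}, the rest of $D$ maps to the origin.

Thus $\pi(D)$ has dimension at most one, and none of its one-dimensional components lies in $t=0$. Facts (a) and (b) of Section~\ref{sec:torus} show that the push-forward is a sum of $\mld(p,q,n)$ classes of lines. All $N+1$ weights of $R\times\CC$ equal one, so every line has class $h^N$.
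\end{proof}

\section{Arbitrary sample sizes}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the torus of pairs $(T_1,T_2)$ of invertible diagonal matrices. It acts by
\[
(A,C,Y_i,Z_i)\mapsto\bigl(T_1AT_1,\ T_2CT_2,\ T_1^{-1}Y_iT_2,\ T_1Z_iT_2^{-1}\bigr).
\]
This action preserves $E$ and commutes with $G$. Let $z_1,\dots,z_{p+q}$ be the coordinate characters of $T$. Computed equivariantly for $T\times G$, the integral in \eqref{eq:integral} is a polynomial in $z$ and $h$, and setting $z=0$ recovers the integral for $G$. It suffices to show that this polynomial equals $\Phi(z)$ at $h=1$. We apply localization.

At a fixed point, the flag consists of coordinate subspaces and each form $S_k$ is an eigenvector of $T$. So $S_k$ is a single monomial. Being nondegenerate, it is a square in one variable or a product of two variables. In the second case the two variables have the same type, since the point lies in $X$. Thus the fixed points correspond to the admissible ordered partitions.

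Use the chart \eqref{eq:chart} of such a partition, with $S_k=(1)$ or $S_k=\left(\begin{smallmatrix}*&1\\1&*\end{smallmatrix}\right)$. The action is diagonal in these coordinates. For $h=1$ the weights are as follows.
\begin{itemize}
\item The coordinate $x_k$ has weight $\gamma(I_{k+1})-\gamma(I_k)$.
\item The entry $U_{ij}$, with $i,j$ of the same type and $i$ in an earlier block, has weight $z_j-z_i$.
\item The two free entries of a block $\{i,j\}$ have weights $z_j-z_i$ and $z_i-z_j$.
\end{itemize}
Their product is the denominator of the corresponding term of $\Phi$.

The fiber of $\Omega$ has a basis consisting of the invariant forms $d\log x_k$ and the differentials of the other coordinates. Hence $e(\Omega\otimes h)$ restricts to $\prod(1+z_i-z_j)$, where the product is over distinct $i\preceq j$ of the same type.

Finally, $Y_{irc}$ has weight $z_c-z_r$ and $Z_{irc}$ has weight $1+z_r-z_c$. Approach the fixed point by letting the $x_k$ tend to zero. On the submatrix given by a row block and a column block, $K$ tends to zero if the column block comes first, and $K^{-1}$ tends to zero otherwise. So the fiber of $Q$ is spanned by the directions $Z_{irc}$ with $c\preceq r$ and $Y_{irc}$ with $r\preceq c$. This gives the last two products in $\Phi$.
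\end{proof}

\begin{example}
Let $p=2$, $q=1$ and $z=(u,-u,0)$. There are eight admissible partitions. Grouping them by the position of the column index gives
\[
\Phi=(1-u^2)^n+\left[\frac{(-u)^n(1-u)^n}{2u(1-2u)}-\frac{u^n(1+u)^n}{2u(1+2u)}\right]+(-u^2)^n\,\frac{4u^2-3}{1-4u^2}.
\]
The poles cancel. For $n\ge2$ we find $\Phi(0)=1$, as expected for an unrestricted bivariate covariance matrix.
\end{example}

\section{Large sample sizes}\label{sec:large}

\subsection{A sum over rank drops}

Localizing for $G$ alone shows how the rank drops of the data enter the degree. A point of $X$ is fixed by $G$ if and only if each quotient of its flag comes entirely from $\CC^p$ or entirely from $\CC^q$. Merge consecutive quotients of the same type. This gives a coarser flag, whose quotients $\cV_1,\dots,\cV_s$ alternate in type.

A component $F$ of the fixed locus is determined by the types and ranks of the $\cV_k$. It is a bundle over a product $\Fl$ of two partial flag varieties, and its fiber is the product of the spaces of complete quadrics on the $\cV_k$. Let $H_k$ and $H_k'$ be the hyperplane classes from the bundles of lines in $\operatorname{Sym}^2\cV_k^*$ and $\operatorname{Sym}^2\cV_k$. By Section~\ref{sec:cq}, the normal bundle of $F$ is a sum of line bundles with classes
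\[
\epsilon_kh-H'_k-H_{k+1},\qquad 1\le k<s .
\]
Here $\epsilon_k=1$ if $\cV_{k+1}$ has row type, and $\epsilon_k=-1$ otherwise. The group $G$ acts trivially on $\Omega|_F$. The total Chern class of $\Omega|_F$ is the product of $c(\Omega^1_{\Fl})$ and the classes of the relative logarithmic cotangent bundles of the $s$ factors.

Each subspace in the coarser flag has the form $W\oplus V$. Let $E_0\subset\Fl\times R$ be the bundle of data for which all these pairs are invariant. By \eqref{eq:graph}, the restriction of $E$ to $F$ is the sum of $E_0$ and its annihilator. Hence
\[
Q|_F=(R/E_0)\oplus(E_0^*\otimes h).
\]
Generic data $Y$ define a transverse section of the globally generated bundle $R/E_0$. Its zero set $\Fl_Y$ consists of the flags of invariant pairs. Let $F_Y$ be the preimage of $\Fl_Y$ in $F$. Setting $h=1$ in \eqref{eq:integral} gives the following.

\begin{proposition}\label{prop:drops}
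For a regular triple and generic data,
\[
\mld(p,q,n)=\sum_F\int_{F_Y}\frac{c(E_0^*)\,c(\Omega)}{\prod_{k=1}^{s-1}(\epsilon_k-H'_k-H_{k+1})}.
\]
\end{proposition}

\subsection{Evaluation of the first two terms}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Consider first the component on which all column indices precede all row indices. Here $\Fl$ is a point, $E_0=R$, and $F_Y=\CQ_q\times\CQ_p$. We have
\[
\frac1{1-H_1'-H_2}=\sum_{a\ge0}\frac{(H_1')^a}{(1-H_1')^{a+1}}\cdot\frac{H_2^a}{(1-H_2)^{a+1}} .
\]
By \eqref{eq:aluffi}, this component contributes $M(p,q)$.

Now let $n\ge p+q-3$. Suppose a component has at least two pairs $(r,c)$ with $r$ before $c$. A flag in $\Fl_Y$ would then yield an invariant pair with $(\dim V,\operatorname{codim}W)$ equal to $(1,2)$ or $(2,1)$. In the first case \eqref{eq:count} gives $2n\le2p+q-5$, and in the second $2n\le p+2q-5$. Both inequalities fail because $p,q\ge2$. So these components contribute nothing.

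One component remains. Its flag is given by a line $V\subset\CC^q$ and a hyperplane $W\subset\CC^p$, and
\[
(\cV_1,\cV_2,\cV_3,\cV_4)=(\CC^q/V,\ \CC^p/W,\ V,\ W).
\]
On $\Fl=\PP^{p-1}\times\PP^{q-1}$ put $\alpha=c_1(\CC^p/W)$ and $\beta=c_1(V^*)$. Then $R/E_0=\mathcal O(1,1)^{\oplus n}$. Hence $\Fl_Y$ has class $(\alpha+\beta)^n$, and $c(E_0^*)=(1-\alpha-\beta)^{-n}$. The denominator in Proposition~\ref{prop:drops} is
\[
(1-2\alpha-H_1')\,(-1+2\alpha+2\beta)\,(1-2\beta-H_4).
\]
Since $\dim\Fl_Y\le1$, we need the push-forward to $\Fl$ only up to degree one.

Let $\cV$ be a bundle of rank $m$, and let $\eta$ be a divisor class on its base. Along the bundle of complete quadrics on $\cV$, with relative logarithmic cotangent bundle $\Omega_{\rm rel}$, we claim that
\begin{equation}\label{eq:push}
\frac{c(\Omega_{\rm rel})}{1-\eta-H}\quad\text{pushes forward to}\quad 1+m\eta+2c_1(\cV)+\cdots .
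\end{equation}
The push-forward is a universal series in $\eta$ and the Chern classes of $\cV$. Its terms of degree at most one can therefore be computed for $\cV=L\otimes\CC^m$, with $L$ a line bundle. Then the bundle of complete quadrics is a product, and $H$ is the hyperplane class of $\CQ_m$ plus $2c_1(L)$. By \eqref{eq:aluffi},
\[
\int_{\CQ_m}\frac{c(\Omega_m)}{1-H}=1,\qquad \int_{\CQ_m}\frac{c(\Omega_m)}{(1-H)^2}=\varphi_m(0)+\varphi_m(1)=m .
\]
This proves \eqref{eq:push}. With $H'$ in place of $H$, the sign of $c_1(\cV)$ is reversed.

Up to degree one, the three factors of the denominator thus contribute
\[
1+2(q-1)\alpha-2\beta,\qquad -(1+2\alpha+2\beta),\qquad 1+2(p-1)\beta-2\alpha .
\]
The remaining factors are $c(\Omega^1_{\Fl})=1-p\alpha-q\beta+\cdots$ and $c(E_0^*)=1+n\alpha+n\beta+\cdots$. The contribution of the component is therefore
\[
-\int_{\PP^{p-1}\times\PP^{q-1}}(\alpha+\beta)^n\bigl[1+(n+2q-p-2)\alpha+(n+2p-q-2)\beta\bigr].
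\]
This is zero for $n\ge p+q-1$, and it equals $-\binom n{p-1}$ for $n=p+q-2$. For $n=p+q-3$ it equals $-(3q-5)\binom n{q-1}-(3p-5)\binom n{p-1}$.

For monotonicity, note that $(p,q,n+1)$ is regular whenever $(p,q,n)$ is. Append a zero matrix to generic data of sample size $n$. Multiplying $A$ by $(n+1)/n$ turns each critical point into a nondegenerate critical point for the longer sample. Hence $\mld(p,q,n)\le\mld(p,q,n+1)$.
\end{proof}

\begin{remark}
The last case of Theorem~\ref{thm:large} gives $\mld(p,2,p-1)=p^2-5p+7$ for $p\ge3$. This equals $M(p-2,2)$, as Lemma~\ref{lem:castle} requires. For $p=3$ it recovers the value $1$ in Proposition~\ref{prop:known}.
\end{remark}

\section{Rational maximum likelihood estimators}\label{sec:rational}

\subsection{Data with several critical points}

The formulas above involve cancellation, so we prove a lower bound directly. We use data for which the likelihood equations contain a matrix scaling problem. The algebraic degree of such problems is studied in \cite{STVR}.

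\begin{proposition}\label{prop:lower}
Suppose $n\ge3$ and $2\le q\le p\le nq/2$. Then $\mld(p,q,n)\ge q$, and the MLE does not agree almost surely with a rational function.
\end{proposition}

\begin{proof}
The assumptions give $\Delta<0$, so the triple is regular.

\emph{Step 1: a weighted graph.} Divide a circle of length $pq$ into $q$ column arcs of length $p$ with integer endpoints. Divide it also into $p$ row arcs of length $q$ with half-integer endpoints. Join a row and a column by an edge $e$ if their arcs overlap, and let $\lambda_e>0$ be the length of the overlap. The weights sum to $q$ at every row and to $p$ at every column.

Since $q\le p$, a row arc contains at most one endpoint of a column arc. The graph is therefore a cycle of length $2q$ through all columns, with the other rows attached as leaves. Each column has degree at most $\lceil p/q\rceil+1\le\lceil n/2\rceil+1\le n$.

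Color the cycle alternately with colors $1$ and $2$, and then give one of its edges $e_0$ color $3$ instead. Color each remaining edge with one of the $n$ colors not yet used at its column. Edges that meet now have different colors. The row $r_0$ on $e_0$ is the only row of degree two at which color $3$ occurs.

For $w\ne0$, define data $Y(w)$ as follows. Put $y_{e_0}=w\sqrt{\lambda_{e_0}}$, and put $y_e=\sqrt{\lambda_e}$ for the other edges. The matrix $Y_i(w)$ has entry $y_e$ at each edge $e$ of color $i$, and zeros elsewhere. For diagonal $A$ and $C$, both sides of \eqref{eq:score} are diagonal. The equations then say that the numbers
\begin{equation}\label{eq:flow}
f_e=\frac{A_{rr}\,y_e^2}{n\,C_{cc}},\qquad e=(r,c),
\end{equation}
sum to $q$ at every row and to $p$ at every column.

\emph{Step 2: nondegeneracy at $w=\pm1$.} For these real data, $(nI_p,I_q)$ is a critical point. Let $S$ and $T$ be real and symmetric. The second derivative of $\ell_Y(ne^{\tau S},e^{\tau T})$ at $\tau=0$ is
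\[
-n\sum_i\|SY_i-Y_iT\|_F^2 .
\]
Suppose it vanishes. Then $SY_i=Y_iT$ and $Y_i^TS=TY_i^T$ for all $i$. So $S$ commutes with the diagonal matrices $Y_iY_i^T$, whose nonzero entries record the colors at each row. No other row has the same set of colors as $r_0$. Hence the coordinate vector of $r_0$ is an eigenvector of $S$.

The matrices $Y_i$ and $Y_i^T$ carry this eigenvector along the edges without changing the eigenvalue. The graph is connected, so $S$ and $T$ are the same scalar. Such a pair is the zero tangent vector of $X^\circ$. The Hessian is therefore invertible.

\emph{Step 3: a curve of critical points.} Let $\epsilon_e=\pm1$ alternate around the cycle, with $\epsilon_{e_0}=1$, and put $\epsilon_e=0$ on the other edges. For every $v\in\CC$, the numbers $f_e=\lambda_e+\epsilon_ev$ have the required sums. Suppose that they are all nonzero. On the spanning tree obtained by deleting $e_0$, the equations \eqref{eq:flow} determine a unique diagonal point of $X^\circ$. The equation at $e_0$ then holds if and only if
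\[
w^2=\rho(v):=\prod_e\bigl(1+\epsilon_ev/\lambda_e\bigr)^{\epsilon_e}.
\]
The rational function $\rho$ has $q$ negative zeros and $q$ positive poles, counted with multiplicity. So it has degree $q$.

Let $\Gamma$ be the curve $w^2=\rho(v)$, with the zeros and poles of $\rho$ removed. It is an unramified double cover of a punctured $v$-line. Each of its components thus contains one of the points $(v,w)=(0,\pm1)$. By Step 2, all but finitely many points of $\Gamma$ give nondegenerate critical points. For general $w$, the $q$ solutions $v$ therefore give $q$ distinct nondegenerate critical points for the data $Y(w)$. Hence $\mld(p,q,n)\ge q$.

\emph{Step 4: the MLE is not rational.} Let $\mathcal L\subset R\times X^\circ$ be the set of solutions of \eqref{eq:score}. Suppose that the MLE agrees almost surely with a rational map, and let $\mathcal G$ be the closure of its graph. Then $\mathcal G\subset\mathcal L$ is irreducible of dimension $N$ and maps birationally onto $R$.

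Near each of the two points of Step 2, $\mathcal L$ is the graph of a holomorphic function of the data. For nearby real data its values are real and positive definite, so almost surely they equal the MLE. It follows that $\mathcal G$ contains neighborhoods of both points in $\mathcal L$. It therefore contains the whole image of $\Gamma$.

At each of the $q$ points found in Step 3, $\mathcal L$ is smooth and locally isomorphic to $R$, so it coincides locally with $\mathcal G$. Thus $\mathcal G$ has at least $q\ge2$ points over all data near $Y(w)$. This contradicts birationality.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The only regular triple with $n=1$ is $(1,1,1)$, for which all three statements hold. Let $n\ge2$. The sequences in (iii) are then nondecreasing.

Assume (iii). As long as $b_i\ge2$, Lemma~\ref{lem:castle} replaces the pair $\{b_i,b_{i+1}\}$ by $\{b_{i-1},b_i\}$. We reach a pair containing $1$, so (ii) holds. If (ii) holds, the unique critical point is a rational function of the data, which gives (i).

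Now assume (i). Order the dimensions so that $p\ge q$. While $q\ge2$ and $p>nq/2$, replace $p$ by $p'=nq-p<p$ and reorder. These steps preserve (i). Indeed, in the proof of Lemma~\ref{lem:castle} the minimizers of $g_Y$ and $g_{Y'}$ are inverse to each other, and they depend only on the row spaces. The two row spaces determine each other rationally, and \eqref{eq:score} expresses $A$ rationally in terms of $C$ and the data.

The process stops either with $q=1$ or with $2\le q\le p\le nq/2$. In the second case $n=2$ would force $p=q$, which is not regular. So $n\ge3$, and Proposition~\ref{prop:lower} contradicts (i).

The process therefore ends at a pair $(m,1)$, and regularity gives $m\le n$. At every step we must have had $p'<q$, since otherwise $q\le p'<nq/2$ and the process would have stopped in the second case. Read backwards, the dimensions encountered form a sequence with $b_0=1$, $b_1=m$ and $b_{i+1}=nb_i-b_{i-1}$. This proves (iii).
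\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the maximum likelihood degree of the matrix normal model whenever the MLE is almost surely unique, and we have found all cases in which the MLE is rational. The rank drops of \cite{DKH} play two roles. Their excess keeps the critical points away from the boundary. Their varieties of flags measure how far the degree falls below $M(p,q)$. Generic data have no invariant pair with $V\ne0$ and $W\ne\CC^p$ once $n\ge p+q-1$, which explains why the degree stabilizes long before the sample covariance matrix is invertible.

Three questions are left open. The sum in Theorem~\ref{thm:main} involves cancellation, and a formula with positive terms would be desirable. We have not determined the Galois group of the likelihood equations, which would show when the MLE can be written in radicals. Finally, tensor normal models with three or more factors would need a different compactification, since their parameters do not form a single block diagonal quadric.

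\appendix

\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The triples $(V,W,Y)$ with $(V,W)$ invariant for $Y$ form a variety of dimension
\[
l(q-l)+k(p-k)+N-nl(p-k).
\]
It can dominate $R$ only if \eqref{eq:count} holds. With $x=l/q$ and $y=k/p$, this inequality reads
\begin{equation}\label{eq:xy}
(x-y)\bigl(q^2x+p^2(1-y)\bigr)\le\Delta\,x(1-y).
\end{equation}
A pair that violates stability has $x\ge y$, $x>0$ and $y<1$. This contradicts \eqref{eq:xy} if $\Delta<0$.

In the other regular cases, $\Delta\le1$ and $p,q$ are coprime. Then $x\neq y$, so $x-y\ge1/(pq)$. Moreover,
\[
q^2x+p^2(1-y)\ge2pq\sqrt{x(1-y)}\ge2pq\,x(1-y).
\]
The left side of \eqref{eq:xy} is thus at least $2x(1-y)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
Let $Y$ be stable. We show that the derivative of $d\ell_Y$ with respect to $Y$ maps onto the cotangent space of $X^\circ$. Suppose that a tangent vector $(\dot A,\dot C)$ annihilates its image. By \eqref{eq:dl} we have $\dot KY=0$, that is,
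\[
(A^{-1}\dot A)\,Y_i=Y_i\,(C^{-1}\dot C),\qquad i=1,\dots,n.
\]
Let $\lambda$ be an eigenvalue of $A^{-1}\dot A$, and put $S=A^{-1}\dot A-\lambda I$ and $T=C^{-1}\dot C-\lambda I$. The pairs $(\ker T,\ker S)$ and $(\im T,\im S)$ are invariant, and their excesses sum to zero. By stability both excesses vanish. The first pair is nonzero, so it equals $(\CC^q,\CC^p)$. Hence $(\dot A,\dot C)=\lambda(A,C)$, which is the zero tangent vector.

Over a dense open set of stable data, the likelihood equations therefore cut out a smooth variety of dimension $N$ transversally. By generic smoothness, its projection to $R$ is a local isomorphism at every point over generic data. This means that the Hessian is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
We have $M(p,2)=1+(p-1)+(p-1)^2=p^2-p+1$. For $n\ge p\ge2$ the claim follows from the first two cases of Theorem~\ref{thm:large}, and for $p=1$ the degree is one. If $n<p$, Lemma~\ref{lem:castle} replaces $p$ by $k=2n-p<n$, which is a case already treated.
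\end{proof}

\end{document}
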